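\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\ca{{\mathcal A}}
\def\cc{{\mathcal C}}
\def\cg{{\mathcal G}}
\def\ct{{\mathcal T}}
\def\cx{{\mathcal X}}
\def\bb{{\mathbb B}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\def\dimM{\overline{\dim}_{\rm M}}
\def\dimP{\dim_{\rm P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title[Spectral triples of least dimension]{Spectral triples of least
dimension for classical and quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least summability exponent of a Dirac operator which
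acts on a given representation of a unital C*-algebra and whose
commutators are bounded by a given seminorm. It equals a packing
dimension of the representation, defined by finite dimensional
approximation of Lipschitz elements. This gives a necessary and
sufficient condition for finite summability. If the seminorm is a
spatial Lip-norm and the representation is an infinite sum of faithful
ones, the least exponent is attained by a spectral triple which returns
the seminorm exactly. For a compact metric space the exponent is the
packing dimension of the spectral measure. At the end we compute it for
the noncommutative tori with H\"older metrics.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Gelfand duality replaces a compact space by its algebra of continuous
functions, and the spectral theorem replaces a measure on the space by a
representation of that algebra. Neither object knows anything about
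distances. Connes \cite{Co1, Co2} proposed to supply this information by
one unbounded operator, modelled on the Dirac operator of a spin
manifold, and his proposal makes sense for noncommutative algebras too.

\begin{Dfn}
Let $\pi$ be a representation of a unital C*-algebra $\ca$ on a Hilbert
space $H$. For a self-adjoint operator $D$ on $H$ put
\[
L_D(a):=\|[D,\pi(a)]\|\in[0,\infty],\qquad
\dim(D):=\inf\{s>0\mid \tr (I+D^2)^{-s/2}<\infty\}.
\]
Then $(\ca,H,D)$ is a spectral triple if $L_D$ is finite on a dense set
and $D$ has compact resolvent. It is finitely summable if its dimension
$\dim(D)$ is finite.
\end{Dfn}

\noindent
The seminorm $L_D$ plays the part of the Lipschitz constant, and
distances are obtained from it by duality.

\begin{Dfn}
The metric which a seminorm $L$ induces on the states of $\ca$ is
$d_L(\phi,\psi):=\sup\{|\phi(a)-\psi(a)|\mid L(a)\le1\}$.
\end{Dfn}

\noindent
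Rieffel \cite{Ri1, Ri2} made the pair $(\ca,L)$ the basic object of his
theory of compact quantum metric spaces. He observed that the Lipschitz
seminorm of any compact metric space has the form $L_D$, if the compact
resolvent is given up. In \cite[Problem 4.1]{Ri3} he asked when it can be
kept, when the triple can be finitely summable, and how the minimal
exponent can be characterized.

\medskip
\noindent
Christensen and Ivan \cite{CI} gave two constructions for an arbitrary
compact metric space. The first returns the metric exactly, and it has
dimension $0$ whatever the space is. The second returns the metric up to
a factor $1+\delta$. Its dimension is at most twice the upper Minkowski
dimension, and for a connected space it is at least the upper Minkowski
dimension. They explain the collapse in the first construction by the
fact that its representation is a sum of point evaluations, and they ask
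for a more accurate relation between summability and dimension. Their
first theorem shows that the question of the minimal exponent only
acquires a content when the representation is taken into account. We
study the question in this form: {\em given the metric and the
representation, how small can the dimension of a Dirac operator be?}

\smallskip
\noindent
Many spectral triples which exhibit a fractal dimension are known, see
for instance \cite{Bu, GI, CIL, PB, Pa}. The ones just cited live on
countably many points or curves, and their dimension is a property of
the chosen operator. On the space $L^2(\mu)$ of a fractal measure there
are the triples of \cite{CI2} for the Cantor set and the logarithmic ones
of \cite{GM} for Ahlfors regular spaces.

\medskip
\noindent
For a noncommutative algebra even the existence of a finitely summable
triple is a restriction. Connes \cite{Co1} showed that it forces the
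algebra to have a trace, and he constructed such triples for groups of
polynomial growth. Voiculescu \cite{Vo2} constructed them from
filtrations of polynomial growth and found further obstructions in terms
of quasicentral approximate units. For measures on $\br^n$ these
obstructions lead to lower bounds of Hausdorff type \cite{DV}. On the
metric side, Kerr \cite{Ke} extended the upper Minkowski dimension to
quantum metric spaces, by approximating the Lipschitz ball with finite
dimensional subspaces. As far as we know, no condition in the literature
is both necessary and sufficient, and the least exponent has not been
determined even for a general measure on the unit interval.

\medskip
\noindent
In this paper we attach to every representation $\pi$ of $(\ca,L)$ a
packing dimension $\dimP(\pi)$. It is a local version of Kerr's
dimension, with columns of Lipschitz elements in the place of single
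elements. Theorem \ref{least} says that
\[
\inf\{\dim(D)\mid D \text{ acts on } \pi \text{ and } L_D\le L\}
\;=\;\dimP(\pi),
\]
and that a finite infimum is attained. There is no hypothesis on the
algebra, and the representation only has to be separable. Theorem
\ref{exact} shows that it costs nothing to ask for $L_D=L$, provided that
$L$ is a Lip-norm which comes from a Dirac operator in Rieffel's wide
sense and that $\pi$ is an infinite sum of faithful representations. So
every such quantum metric space of finite Minkowski dimension $p$, in the
sense of Definition \ref{dims}, is given exactly by a spectral triple of
dimension at most $p$. This unites the two constructions of \cite{CI},
removes the factor $2$ and the $\delta$, and needs no commutativity. For
a compact metric space, Theorem \ref{classical} identifies $\dimP(\pi)$
with the classical packing dimension of the spectral measure. The
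dimension which a Dirac operator on $L^2(\mu)$ is forced to see is
therefore the packing dimension of $\mu$, which in general differs from
both the Hausdorff and the Minkowski dimension.

\smallskip
\noindent
The main difficulty is to get commutator estimates in operator norm from
information about a single vector. We first obtain a Poincar\'e
inequality by duality. It gives an operator with the right commutators,
but this operator acts on a larger representation and need not have
compact resolvent. We compress its spectral cut-offs to the given
representation, and a fixed point argument then turns them into a nested
approximate unit, from which $D$ is built. The paper ends with an example
on ergodic actions of compact groups.

\section{Notation and definitions}
\noindent
Throughout, $\ca$ is a unital C*-algebra and representations are unital.
The representation $\pi$ under study acts on a separable Hilbert space
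$H$, while auxiliary ones need not be separable. We usually write $a\xi$
for $\pi(a)\xi$.

\medskip
\noindent
We recall some facts on commutators, see \cite[Proposition 3.2.55]{BR}.
To say that $[D,a]$ is bounded includes that $a$ preserves $\dom D$. It
is equivalent to boundedness of the form
$\langle au,Dv\rangle-\langle aDu,v\rangle$ on a core for $D$, and in all
cases
\begin{equation}\label{group}
\|[D,a]\|=\sup\{\,s^{-1}\|[e^{isD},a]\|\mid s>0 \text{ rational}\,\}.
\end{equation}
We fix three smooth functions from $\br$ to $[0,1]$. The function $g$ is
even and non-increasing on $[0,\infty)$, it is $1$ on $[0,1/2]$, and it
is $0$ on $[1,\infty)$. The function $F$ is $0$ on $(-\infty,1/4]$ and
$1$ on $[1/2,\infty)$. Finally $F_1(t):=F(t-1/4)$, so that $FF_1=F_1$ and
$F_1(1)=1$. By Fourier inversion there is a constant $\kappa\ge1$ such
that
\begin{equation}\label{calculus}
\begin{gathered}
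\|[g(D),a]\|\le\kappa\|[D,a]\|,\qquad
\|[f(b),a]\|\le\kappa\|[b,a]\|,\\
\|f(b)-f(b')\|\le\kappa\|b-b'\|
\end{gathered}
\end{equation}
for self-adjoint $D$, bounded self-adjoint $b,b'$ and $f\in\{F,F_1\}$.

\smallskip
\noindent
If $D_1,D_2,\dots$ are positive operators with $\dim(D_n)\le p<\infty$,
then
\begin{equation}\label{shift}
\dim\Big(\bigoplus_n(c_n+D_n)\Big)\le p
\end{equation}
for all sufficiently large constants $c_n$. It is enough that $c_n\ge1$
and that $\tr(c_n+D_n)^{-(p+1/n)}\le2^{-n}$. This is the device used in
\cite[Theorem 3.1]{CI}.

\begin{Dfn}
A Lipschitz seminorm is a seminorm $L:\ca\to[0,\infty]$ such that
$L(I)=0$, $L(a^*)=L(a)$, and $\ca_0:=\{a\mid L(a)<\infty\}$ is a dense
subalgebra.
\begin{itemize}
\item[(a)] A self-adjoint operator $D$ on a representation space of $\ca$
is $L$-bounded if $L_D\le L$.
\item[(b)] $L$ is spatial if $L=L_{D_0}$ for some self-adjoint operator
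$D_0$ on some representation space. Nothing is assumed about the
resolvent of $D_0$.
\item[(c)] $L$ is a Lip-norm if the image of $\{a\mid L(a)\le1\}$ in
$\ca/\bc I$ is totally bounded.
\end{itemize}
\end{Dfn}

\noindent
By \cite{Ri1}, condition (c) means that $d_L$ induces the w*-topology.
It implies that $\ca$ is separable. Next we need a substitute for
Lipschitz maps into Euclidean spaces.

\begin{Dfn}
An $L$-derivation consists of a representation $\sigma$ of $\ca$ on a
Hilbert space $K$ and a linear map $\partial:\ca_0\to B(K)$ with
\[
\partial(ab)=\partial(a)\sigma(b)+\sigma(a)\partial(b),\qquad
\|\partial(a)\|\le L(a).
\]
A column is a finite sequence $x=(x_1,\dots,x_m)$ in $\ca_0$, of any
length. We put
\[
\|x\|:=\Big\|\sum_i x_i^*x_i\Big\|^{1/2},\qquad
L_c(x):=\sup_{\partial}\Big\|\sum_i\partial(x_i)^*\partial(x_i)\Big\|^{1/2},
\]
where the supremum is over all $L$-derivations. The set of columns with
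$\|x\|\le1$ and $L_c(x)\le1$ is denoted $\cc$.
\end{Dfn}

\noindent
In applications $L_c$ need not be computed, because two estimates
suffice. First,
\begin{equation}\label{entries}
L_c(x)^2\le\sum_iL(x_i)^2 .
\end{equation}
Secondly, if a bounded or self-adjoint operator $X$ satisfies
$\|[X,a]\|\le cL(a)$ for all $a\in\ca_0$ and some $c>0$, then
\begin{equation}\label{colcomm}
\sum_i\|[X,x_i]\xi\|^2\le c^2\|\xi\|^2\qquad\text{for all } x\in\cc
\text{ and all } \xi .
\end{equation}

\begin{Dfn}\label{dims}
Let $r>0$.
\begin{itemize}
\item[(a)] $N_r(\ca,L)$ is the least dimension of a non-zero subspace
$V\subseteq\ca$ such that every $x\in\cc$ satisfies $\|x-v\|\le r$ for
some sequence $v$ with entries in $V$.
\item[(b)] For $\xi\in H$, $N_r(\xi)$ is the least $n\ge1$ such that for
every $x\in\cc$ there is a projection $P$ of rank at most $n$ with
$\sum_i\|(I-P)x_i\xi\|^2\le r^2$.
\end{itemize}
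These numbers may be infinite. The upper Minkowski dimensions
$\dimM(\ca,L)$ and $\dimM(\xi)$ are the corresponding values of
\[
\limsup_{r\to0}\frac{\log N_r}{-\log r}.
\]
The packing dimension of $\pi$ is
\[
\dimP(\pi):=\inf\{\,q\mid\text{the vectors } \xi \text{ with }
\dimM(\xi)\le q\text{ are dense in }H\,\}.
\]
\end{Dfn}

\noindent
With single elements in the place of columns, (a) gives Kerr's metric
dimension \cite{Ke}. The condition in (b) says that the eigenvalues of
each Gram matrix $(\langle x_i\xi,x_j\xi\rangle)$, apart from the $n$
largest, have sum at most $r^2$. For a unit vector
$N_r(\xi)\le N_r(\ca,L)$, so
\begin{equation}\label{PM}
\dimP(\pi)\le\dimM(\ca,L).
\end{equation}
The vectors with $\dimM(\xi)\le q$ form a linear space, and a bounded
intertwining operator does not increase $\dimM(\xi)$. Hence $\dimP$ does
not increase when we pass to a subrepresentation, and on a countable
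direct sum it is the supremum of its values on the summands.

\medskip
\noindent
For a compact metric space $(\ct,d)$ we write $\bb(t,r)$ for a closed
ball and $L_d(f)$ for the Lipschitz constant of $f\in {\rm C}(\ct)$. This
is a spatial Lip-norm \cite{Ri3}. For $Z\subseteq\ct$ let $N_r(Z)$ be
the least number of closed balls of radius $r$ which cover $Z$. The limit
superior above is then the usual upper Minkowski dimension $\dimM(Z)$.
The following is one of the standard descriptions of the upper packing
dimension of a measure, see \cite{Fa}.

\begin{Dfn}
For a finite Borel measure $\mu$ on $\ct$, $\dimP(\mu)$ is the infimum
of the numbers $q$ such that $\mu$ is carried by a countable union of
closed sets $Z$ with $\dimM(Z)\le q$.
\end{Dfn}

\section{Triples of least dimension.}
\noindent
This section contains three theorems. The first finds the least dimension
under the condition $L_D\le L$. The second achieves $L_D=L$ in the same
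dimension, and the third computes this dimension for compact metric
spaces.

\begin{Thm}\label{least}
Let $L$ be a Lipschitz seminorm on $\ca$ and $\pi$ a representation of
$\ca$ on a separable Hilbert space $H$. Every $L$-bounded operator $D$ on
$H$ satisfies $\dim(D)\ge\dimP(\pi)$. If $\dimP(\pi)$ is finite, then
there is a positive $L$-bounded operator $D$ on $H$ with
\[
\dim(D)=\dimP(\pi).
\]
In particular, $\pi$ carries a finitely summable spectral triple with
$L_D\le L$ if and only if $\dimP(\pi)<\infty$.
\end{Thm}

\begin{proof}
Let $D$ be $L$-bounded, $s>\dim(D)$ and $\xi\in\dom D$. By
\eqref{colcomm}, every $x\in\cc$ satisfies $\sum_i\|Dx_i\xi\|^2\le C^2$
with $C=\|\xi\|+\|D\xi\|$. The spectral projection $P$ of $D$ for
$[-\Lambda,\Lambda]$ has rank $O(\Lambda^s)$, and
$\sum_i\|(I-P)x_i\xi\|^2\le C^2\Lambda^{-2}$. Hence $\dimM(\xi)\le s$.
Since $\dom D$ is dense, the first assertion follows.

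\smallskip
\noindent
The construction has five steps. In the first four we assume that $\xi$
is a cyclic vector with $p:=\dimM(\xi)<\infty$, and we construct a
positive $L$-bounded operator of dimension at most $p$.

\medskip
\noindent
{\em Step 1. A Poincar\'e inequality.}
By taking a direct sum we find one $L$-derivation $(\sigma,\partial)$ on
a space $K$, with $\sigma$ faithful, which attains the supremum defining
$L_c(x)$ for every column $x$. For $j\ge1$ put $r_j:=2^{-j}/j$ and
$n_j:=N_{r_j}(\xi)$. For each $q>p$ we have $n_j=O(2^{jq})$.

Fix $j$ and consider the pairs $(e,\psi)$, where $e\in B(H)$,
$0\le e\le I$, $\tr e\le n_j$, and $\psi$ is a state on $B(K)$. They
form a convex set which is compact in the product of the w*-topologies.
Each column $x$ defines a continuous affine function on this set,
\[
\Phi_x(e,\psi):=r_j^2\sum_i\psi\big(\sigma(x_i^*x_i)+
\partial(x_i)^*\partial(x_i)\big)-\sum_i\langle(I-e)x_i\xi,x_i\xi\rangle .
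\]
Each $\Phi_x$ is non-negative at some point. Indeed, by homogeneity we may
assume that $\max\{\|x\|,L_c(x)\}=1$. Then some state makes the first
term at least $r_j^2$, and some projection of rank at most $n_j$ makes
the last sum at most $r_j^2$. The functions $\Phi_x$ form a convex cone,
since columns can be scaled and concatenated. Ky Fan's lemma says that if
each member of a convex family of continuous affine functions on a
compact convex set is non-negative somewhere, then all members are
non-negative at a common point. We use it as in the proof of Pietsch's
domination theorem \cite{Pi}, and call the common point $(e_j,\psi_j)$.

We now compose $\sigma$ and $\partial$ with the GNS representation of the
positive functional $\sum_jj^{-2}\psi_j$, and keep the letters
$\sigma,\partial,K$ for the resulting $L$-derivation. With $\zeta\in K$
the GNS vector, the columns of length one give
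\begin{equation}\label{poincare}
\langle(I-e_j)a\xi,a\xi\rangle\le
4^{-j}\big(\|a\zeta\|^2+\|\partial(a)\zeta\|^2\big),
\qquad a\in\ca_0,\ j\ge1 .
\end{equation}

\medskip
\noindent
{\em Step 2. A closed gradient.}
The form on the right of \eqref{poincare} need not be closable. We pass
to its regular part, in the manner of \cite{Si}. Let $H'$ be the closure
of $\ca(\xi\oplus\zeta)$ in $H\oplus K$, and let $J_1:H'\to H$ and
$J_2:H'\to K$ be the coordinate maps. They are intertwining contractions,
and $J_1$ has dense range. Let $\cg$ be the closure of
\[
\{\,(a(\xi\oplus\zeta),\,\partial(a)\zeta)\mid a\in\ca_0\,\}
\quad\text{in } H'\oplus K .
\]
By the derivation rule, $\cg$ is invariant under the maps
\[
(u,v)\mapsto(au,\,av+\partial(a)J_2u),\qquad a\in\ca_0 .
\]
So $K_0:=\{v\mid(0,v)\in\cg\}$ is an invariant subspace of $K$, and the
projection $Q$ onto $K_0^\perp$ commutes with $\sigma(\ca)$. The closed
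subspace $\cg\cap(H'\oplus K_0^\perp)$ is the graph of the densely
defined operator $\nabla:H'\to K$ which is given by $\nabla u:=Qv$ for
$(u,v)\in\cg$. Each $a\in\ca_0$ preserves $\dom\nabla$, and
\[
\nabla a-a\nabla=Q\,\partial(a)J_2
\]
has norm at most $L(a)$. The same holds for $a^*$, so the self-adjoint
operator
$\left(\begin{smallmatrix}0&\nabla^*\\ \nabla&0\end{smallmatrix}\right)$
is $L$-bounded. Operators of this form are familiar from the theory of
Dirichlet forms, see \cite{CS}. For $\Lambda\ge1$ we define a positive
contraction on $H$ by
\[
h(\Lambda):=J_1\,g(|\nabla|/\Lambda)\,J_1^* .
\]
As $\Lambda\to\infty$ these operators increase strongly to the injective
operator $J_1J_1^*$. Since $g$ is even, $g(|\nabla|/\Lambda)$ is a corner
of the same function of the operator matrix above, and \eqref{calculus}
gives
\begin{equation}\label{hcomm}
\|[h(\Lambda),a]\|\le\kappa\Lambda^{-1}L(a).
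\end{equation}

We claim that for each $q>p$ there is a constant $C_q$ such that
\begin{equation}\label{hrank}
\rank 1_{(\theta,\infty)}(h(\Lambda))\le C_q(\Lambda/\sqrt\theta)^q,
\qquad\Lambda\ge1,\ 0<\theta\le1 .
\end{equation}
Since $(u,\nabla u)\in\cg$, the inequality \eqref{poincare} extends by
continuity to
\[
\langle(I-e_j)J_1u,J_1u\rangle\le4^{-j}\big(\|u\|^2+\|\nabla u\|^2\big),
\qquad u\in\dom\nabla .
\]
Take the least $j$ with $2^j\ge2\Lambda/\sqrt\theta$, and let $P$ be the
spectral projection of $e_j$ for $(1/2,1]$. Then $\rank P\le2n_j$ and
$I-P\le2(I-e_j)$. Therefore
\[
\|(I-P)h(\Lambda)(I-P)\|=\|(I-P)J_1g(|\nabla|/\Lambda)^{1/2}\|^2
\le2\cdot4^{-j}(1+\Lambda^2)\le\theta .
\]
By the min-max principle the rank in \eqref{hrank} is at most $2n_j$,
which proves the claim.

\medskip
\noindent
{\em Step 3. A nested approximate unit.}
The operators $h(\Lambda)$ do not tend to $I$, and we know no rate for
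their convergence. We correct both defects. Put
\[
M:=32\kappa,\qquad\Lambda_k:=2^{k^3},\qquad\theta_k:=M^{-k^2},\qquad
h_k:=h(\Lambda_k),\qquad\chi_k:=F(h_k/\theta_k)
\]
for $k\ge1$. By \eqref{calculus}, \eqref{hcomm} and \eqref{hrank},
\begin{equation}\label{chi}
\|[\chi_k,a]\|\le\gamma_kL(a),\quad
\gamma_k:=\frac{\kappa^2}{\theta_k\Lambda_k},\qquad
\rank\chi_k\le2^{k^3(p+o(1))}.
\end{equation}
Let $E_k$ be the spectral projection of $h_k$ for $[0,\theta_k/2]$. Then
$\chi_k$ acts as the identity on the range of $I-E_k$. For $j\le k$ we
have $\|E_kh_jE_k\|\le\theta_k/2$, since $h_j\le h_k$. The ranges of the
operators $h_j^{1/2}$ span a dense subspace of $H$. It follows that
$E_k\to0$ and $\chi_k\to I$ strongly. Moreover $F(t)^2\le4t$ for
$t\ge0$, so $\chi_k^2\le4h_{k+1}/\theta_k$ and
\[
\|E_{k+1}\chi_k\|^2\le2\theta_{k+1}/\theta_k=2M^{-2k-1}\le M^{-2k}/16 .
\]
The contraction $I-F_1(\chi_{k+1})$ is supported under $E_{k+1}$, and
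hence
\begin{equation}\label{almost}
\|F_1(\chi_{k+1})\,\chi_k\,F_1(\chi_{k+1})-\chi_k\|\le M^{-k}/2 .
\end{equation}

So the sequence $\chi=(\chi_k)$ is almost nested. To make it exactly
nested we modify each term by means of the {\em later} ones, which have
much smaller commutators. Put
\[
\ell_k:=\sum_{j\ge k}(2\kappa)^{j-k}\gamma_j .
\]
Since $\gamma_{j+1}/\gamma_j\to0$, the series converges and
$\ell_k/\gamma_k\to1$. Let $\cx$ be the set of sequences $b=(b_k)$ of
positive contractions on $H$ such that
\[
\|b_k-\chi_k\|\le M^{-k}\quad\text{and}\quad\|[b_k,a]\|\le\ell_kL(a)
\qquad\text{for } k\ge1,\ a\in\ca_0 .
\]
It contains $\chi$, and it is complete for the metric
$\varrho(b,b'):=\sup_kM^k\|b_k-b_k'\|$. Define
\[
\Theta(b)_k:=F_1(b_{k+1})\,\chi_k\,F_1(b_{k+1}).
\]
By \eqref{calculus},
\[
\varrho(\Theta(b),\Theta(b'))\le\frac{2\kappa}{M}\varrho(b,b')
\le\frac12\varrho(b,b').
\]
Together with \eqref{almost} this gives $\varrho(\Theta(b),\chi)\le1$ for
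$b\in\cx$. Also
\[
\|[\Theta(b)_k,a]\|\le(\gamma_k+2\kappa\ell_{k+1})L(a)=\ell_kL(a).
\]
Thus $\Theta$ is a strict contraction of $\cx$ into itself. Let $b$ be
its fixed point and put $u_k:=F(b_k)$. From $FF_1=F_1$ we get
$u_{k+1}b_k=b_k$. Since $F(0)=0$, $F(1)=1$ and $b_k\to I$ strongly, the
positive contractions $u_k$ satisfy
\begin{equation}\label{unit}
\begin{gathered}
u_{k+1}u_k=u_k,\qquad u_k\to I\text{ strongly},\\
\rank u_k\le\rank\chi_k,\qquad\|[u_k,a]\|\le\kappa\ell_kL(a).
\end{gathered}
\end{equation}

\medskip
\noindent
{\em Step 4. The operator.}
We sum the approximate unit, in the spirit of \cite{Vo2}. Put
\[
w_k:=\frac1{2\kappa k^2\ell_k}=2^{k^3(1+o(1))},\qquad
D:=\sum_kw_k(I-u_k).
\]
By \eqref{unit} the operators $u_k$ commute, and their ranges $H_k$ form
an increasing sequence of finite dimensional spaces with dense union. On
$H_k$ the sum is finite and leaves $H_k$ invariant. So it defines a
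positive self-adjoint operator with $\bigcup_kH_k$ as a core. For $u,v$
in this core and $a\in\ca_0$,
\[
|\langle au,Dv\rangle-\langle aDu,v\rangle|\le
\sum_kw_k\|[u_k,a]\|\,\|u\|\,\|v\|\le L(a)\|u\|\,\|v\|,
\]
so $D$ is $L$-bounded. On $H_k^\perp$ we have $D\ge w_k$. For $s>p$ it
follows from \eqref{chi} and \eqref{unit} that
\[
\tr(I+D^2)^{-s/2}\le\dim H_1+\sum_kw_k^{-s}\dim H_{k+1}<\infty .
\]
This completes the cyclic case.

\medskip
\noindent
{\em Step 5. General representations.}
Suppose that the vectors with $\dimM(\xi)\le q$ are dense in $H$, where
$q<\infty$. Take a maximal family of mutually orthogonal cyclic subspaces
which are generated by such vectors. It spans $H$, since otherwise one of
these vectors would have a non-zero projection onto the complement, and
that projection would enlarge the family. The cyclic case and
\eqref{shift} then give a positive $L$-bounded operator on $H$ of
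dimension at most $q$.

Now let $p:=\dimP(\pi)<\infty$. It remains to show that we may take
$q=p$. We already have $L$-bounded operators $D_n$ on $H$ with
$\dim(D_n)\le p+1/n$. Let a unit vector $\xi_0$ and $\eps>0$ be given.
Put $\lambda_0:=1$, and choose successively $\lambda_n\ge2\lambda_{n-1}$
so large that
\[
\rank g(D_n/2\lambda)\le\lambda^{p+2/n}\quad\text{for all }
\lambda\ge\lambda_n,
\]
and that $Z_n:=g(D_n/\lambda_n)$ and $\xi_n:=Z_n\xi_{n-1}$ satisfy
$\|\xi_n-\xi_{n-1}\|\le2^{-n}\eps$. The limit $\eta$ of the vectors
$\xi_n$ is within $\eps$ of $\xi_0$.

Given $\lambda$ with $\lambda_n\le\lambda<\lambda_{n+1}$, let $Y$ be a
weak limit point of the products $Z_m\cdots Z_{n+1}$ as $m\to\infty$, and
put $X:=Yg(D_n/2\lambda)$. Since $g(D_n/2\lambda)Z_n=Z_n$, we have
$X\xi_n=\eta$. By \eqref{calculus},
\[
\|[X,a]\|\le\kappa\Big(\frac1{2\lambda}+\sum_{m>n}\frac1{\lambda_m}\Big)L(a)
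\le\frac{3\kappa}{\lambda}L(a).
\]
So \eqref{colcomm} gives
$\sum_i\|x_i\eta-Xx_i\xi_n\|^2\le(3\kappa/\lambda)^2$ for $x\in\cc$. The
projection onto the range of $X$ now shows that
$N_{3\kappa/\lambda}(\eta)\le\lambda^{p+2/n}$. Hence $\dimM(\eta)\le p$.
Such vectors $\eta$ are dense, and the theorem is proved.
\end{proof}

\noindent
We call a representation {\em divisible} if it is a direct sum of
infinitely many faithful representations. An infinite multiple of a
faithful representation is divisible, and so are the natural
representations in Corollary \ref{L2} and Example \ref{tori}.

\begin{Thm}\label{exact}
Let $L$ be a spatial Lip-norm on $\ca$ and $\pi$ a representation on a
separable Hilbert space $H$.
\begin{itemize}
\item[(a)] If $(\ca,H,D)$ is a spectral triple and $L_D$ is finite on
$\ca_0$, then $\dim(D)\ge\dimP(\pi)$.
\item[(b)] If $\pi$ is divisible and $\dimP(\pi)<\infty$, then there is a
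spectral triple $(\ca,H,D)$ such that
\[
L_D(a)=L(a)\ \text{ for all } a\in\ca\qquad\text{and}\qquad
\dim(D)=\dimP(\pi).
\]
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{group} the Lip-norm $L$ is lower semicontinuous, so
$\ca_0/\bc I$ is a Banach space under $L$. In the situation of (a), the
maps $a\mapsto s^{-1}[e^{isD},a]$ are continuous on this space and
pointwise bounded. By uniform boundedness $L_D\le CL$ for some $C>0$, and
Theorem \ref{least} applies to $D/C$.

\medskip
\noindent
For (b), put $p:=\dimP(\pi)$ and write $L=L_{D_0}$, where $D_0$ acts on a
representation $\sigma$. The unitaries $U_s:=e^{isD_0}$ with $s$ rational
generate a separable C*-algebra together with $\sigma(\ca)$. We restrict
them and $\sigma$ to a separable invariant subspace $K$ on which this
algebra acts faithfully. By \eqref{group} we still have
\begin{equation}\label{sup}
L(a)=\sup_{s}s^{-1}\|[U_s,\sigma(a)]\|,\qquad a\in\ca .
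\end{equation}
Let $(s_n)$ be a sequence of positive rationals in which every positive
rational occurs infinitely often.

Group the summands of $\pi$ so that
$\pi=\bigoplus_n(\pi_n^+\oplus\pi_n^-)$, where each $\pi_n^\pm$ is
divisible. Then $\pi_n^\pm(a)$ is compact only for $a=0$. For such a
representation $\pi'$, Voiculescu's theorem \cite{Vo1} provides
isometries $W_j$ from $K$ into the space of $\pi'$ with
$\|W_j\sigma(a)-\pi'(a)W_j\|\to0$ for every $a\in\ca$. Since $L$ is a
Lip-norm, the convergence is uniform on $\{a\mid L(a)\le1\}$. We can
therefore choose isometries $W_n^\pm$ such that
\begin{equation}\label{W}
\|W_n^\pm\sigma(a)-\pi_n^\pm(a)W_n^\pm\|\le\frac{\min\{1,s_n\}}{2n}L(a).
\end{equation}
By density, the left side tends to $0$ for every $a\in\ca$. Put
\[
S_n:=s_n^{-1}W_n^-U_{s_n}(W_n^+)^*,\qquad
\Delta_n(a):=S_n\pi_n^+(a)-\pi_n^-(a)S_n .
\]
From \eqref{sup}, and \eqref{W} for $a$ and $a^*$, we get
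$\|\Delta_n(a)\|\le(1+1/n)L(a)$. For any $a\in\ca$, along the indices $n$
with $s_n=s$, the norms $\|\Delta_n(a)\|$ tend to
$s^{-1}\|[U_s,\sigma(a)]\|$. So
\begin{equation}\label{limsup}
\limsup_n\|\Delta_n(a)\|\ge L(a),\qquad a\in\ca .
\end{equation}

Since $\dimP(\pi_n^\pm)\le p$, Theorem \ref{least} gives positive
$L$-bounded operators $R_n^\pm$ of dimension at most $p$ on these
representations. We use an operator valued form of the matrix in
\cite[Theorem 3.1]{CI}. With $t_n:=(n-1)/(n+1)$, put
\[
D_n:=\begin{pmatrix}c_n+R_n^+/n&t_nS_n^*\\ t_nS_n&-c_n-R_n^-/n\end{pmatrix},
\qquad D:=\bigoplus_nD_n .
\]
Here $c_n\ge2\|S_n\|$ is chosen by \eqref{shift} so large that
$R:=\bigoplus_{n,\pm}(c_n+R_n^\pm/n)$ has dimension at most $p$. The
self-adjoint operators $D$ and $R$ have the same domain, and
$\|Dv\|\ge\|Rv\|/2$ on it. By the min-max principle $\dim(D)\le p$.

For $a\in\ca_0$ the diagonal part of $[D_n,a]$ has norm at most $L(a)/n$.
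The other two entries are $t_n\Delta_n(a)$ and $-t_n\Delta_n(a^*)^*$, and
they have norm at most $(1-1/n)L(a)$. Hence $L_D\le L$. Conversely, if
$a\in\ca$ and $[D,a]$ is bounded, then $t_n\Delta_n(a)$ is a corner of
$[D,a]$, so $L_D(a)\ge L(a)$ by \eqref{limsup}. Thus $L_D=L$, and
$\dim(D)=p$ by (a).
\end{proof}

\begin{Cor}\label{mink}
If $L$ is a spatial Lip-norm with $\dimM(\ca,L)<\infty$, then every
separable divisible representation carries a spectral triple with $L_D=L$
and $\dim(D)\le\dimM(\ca,L)$.
\end{Cor}

\begin{proof}
Combine Theorem \ref{exact} with \eqref{PM}.
\end{proof}

\noindent
We turn to compact metric spaces. A separable representation of
${\rm C}(\ct)$ has a scalar spectral measure $\mu$, that is, a finite
measure with the same null sets as its projection valued measure.

\begin{Thm}\label{classical}
Let $(\ct,d)$ be a compact metric space, let $L=L_d$, and let $\pi$ be a
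separable representation of ${\rm C}(\ct)$ with scalar spectral measure
$\mu$. Then
\[
\dimP(\pi)=\dimP(\mu).
\]
\end{Thm}

\begin{proof}
Commutation with the Dirac operator of a two-point module
\cite[Definition 2.1]{CI} is an $L$-derivation. Hence every $x\in\cc$
satisfies
\begin{equation}\label{lipcol}
\sum_i|x_i(s)-x_i(t)|^2\le d(s,t)^2,\qquad s,t\in\ct .
\end{equation}
Let $\xi$ be a unit vector whose spectral measure is carried by a closed
set $Z$. Split $Z$ into $N_r(Z)$ Borel sets $B_j$ of diameter at most
$2r$, and let $P$ be the projection onto the span of the vectors
$1_{B_j}\xi$. By \eqref{lipcol},
$\sum_i\|(I-P)x_i\xi\|^2\le4r^2$. So $\dimM(\xi)\le\dimM(Z)$. If
$q>\dimP(\mu)$, the vectors carried by closed sets $Z$ with
$\dimM(Z)\le q$ are dense. Thus $\dimP(\pi)\le\dimP(\mu)$.

\medskip
\noindent
For the converse, let $\xi$ be a unit vector with spectral measure $\nu$,
and let $\dimM(\xi)<q<q'$. We will show that $\nu$ is carried by the
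union of the closed sets
\[
Z_j:=\{\,t\in\ct\mid\nu(\bb(t,r))\ge r^{q'}\text{ for }0<r\le1/j\,\}.
\]
This suffices. For $r\le1/j$, a family of disjoint balls of radius $r$
with centres in $Z_j$ has at most $r^{-q'}$ members, so
$\dimM(Z_j)\le q'$. And a set which is null for the spectral measures of
a total sequence of vectors is null for $\mu$. The statement is
analogous to P\"otzelberger's inequality between the packing and the
quantization dimension in $\br^n$ \cite{Po}. As no doubling property is
available here, we use the ball growing argument known from graph
partitioning \cite{LR}.

\smallskip
\noindent
Put $Y:=\ct\setminus\bigcup_jZ_j$ and $c:=(1-2^{-1/q'})/2$, and fix a
natural number $k_0$. For a Borel set $E$ put
$\eps(E):=c\,\nu(E)^{1/q'}$, and let $E^+$ be the open
$\eps(E)$-neighbourhood of $E$. Consider the families $(E_i)$ of Borel
subsets of $Y$ such that
\begin{itemize}
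\item[(i)] $0<\nu(E_i)\le2^{-k_0}$,
\item[(ii)] $\dist(E_i,E_j)\ge\min\{\eps(E_i),\eps(E_j)\}$ for $i\ne j$,
\item[(iii)] $\nu\big(Y\cap\bigcup_iE_i^+\big)\le2\sum_i\nu(E_i)$.
\end{itemize}
By (i) and (ii) such a family is countable, and the three conditions pass
to the union of a chain. So there is a maximal family. We claim that
$Y':=Y\setminus\bigcup_iE_i^+$ is then a null set.

If it is not, choose $y\in Y'$ such that $m(s):=\nu(Y'\cap\bb(y,s))$ is
positive for all $s>0$. Since $y\in Y$, there is an $r$ with
$\nu(\bb(y,r))<r^{q'}\le2^{-k_0}$. Define
\[
s_0:=r/2,\qquad s_{j+1}:=s_j+c\,m(s_j)^{1/q'}.
\]
The function $m$ is bounded, so there is a first index $J$ with
$m(s_{J+1})\le2m(s_J)$. If $j<J$ and $s_j\le r$, then
\[
s_{j+1}=\frac r2+c\sum_{i\le j}m(s_i)^{1/q'}\le
\frac r2+c\,m(s_j)^{1/q'}\sum_{i\le j}2^{-(j-i)/q'}\le r .
\]
By induction $s_J\le r$, so $E:=Y'\cap\bb(y,s_J)$ satisfies (i). Its
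distance to each $E_i$ is at least $\eps(E_i)$, and
$\nu(Y'\cap E^+)\le m(s_{J+1})\le2\nu(E)$. We could thus add $E$ to the
family. This contradiction proves the claim, and (iii) gives
\begin{equation}\label{cover}
\nu(Y)\le2\sum_i\nu(E_i).
\end{equation}

Fix $k\ge k_0$, and let $E_1,\dots,E_n$ be the members of the family with
$2^{-k-1}<\nu(E_i)\le2^{-k}$. Suppose that $n\ge1$. Their mutual
distances are at least $2\rho$, where $2\rho:=c\,2^{-(k+1)/q'}$. The
functions
\[
f_i:=\max\{0,\rho-\dist(\cdot,E_i)\}
\]
satisfy $f_if_j=0$ for $i\ne j$. For every choice of signs
$\omega\in\{-1,1\}^n$, the function $\sum_i\omega_if_i$ is bounded by $1$
and has Lipschitz constant at most $2$. By \eqref{entries}, the column
with the $2^n$ entries $x_\omega:=2^{-1-n/2}\sum_i\omega_if_i$ belongs to
$\cc$. The vectors $f_i\xi$ are orthogonal, and
$\|f_i\xi\|^2\ge\rho^22^{-k-1}$. For a projection $P$ of rank at most
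$n/2$ we therefore have
\[
\sum_\omega\|(I-P)x_\omega\xi\|^2=\frac14\sum_i\|(I-P)f_i\xi\|^2
\ge\frac n8\,\rho^22^{-k-1}.
\]
So $N_r(\xi)>n/2$ when $r^2=n\rho^22^{-k-5}$, and this $r$ is at most
$1$. On the other hand $N_r(\xi)\le Cr^{-q}$ for $0<r\le1$. Inserting
the value of $\rho$ we obtain
\[
n\le C'\,2^{\beta k},\qquad\beta:=\frac{q/q'+q/2}{1+q/2}<1,
\]
where $C'$ depends neither on $k$ nor on $k_0$. By \eqref{cover},
$\nu(Y)\le2C'\sum_{k\ge k_0}2^{-(1-\beta)k}$. Letting $k_0\to\infty$ we
get $\nu(Y)=0$.
\end{proof}

\begin{Cor}\label{L2}
Let $\mu$ be a probability measure without atoms and with full support on
a compact metric space $(\ct,d)$. Every spectral triple on $L^2(\ct,\mu)$
in which all Lipschitz functions have bounded commutators has dimension
at least $\dimP(\mu)$. If $\dimP(\mu)$ is finite, then there is a
spectral triple on $L^2(\ct,\mu)$ with
\[
L_D=L_d\qquad\text{and}\qquad\dim(D)=\dimP(\mu)\le\dimM(\ct).
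\]
\end{Cor}

\begin{proof}
By Theorems \ref{exact} and \ref{classical} we only have to show that the
representation is divisible. Let $(O_j)$ be a sequence of non-empty open
sets in which each member of a countable base occurs infinitely often.
Choose Borel sets $B_j\subseteq O_j$ of positive measure with
$\mu(B_{j+1})\le\mu(B_j)/3$. The sets $B_j\setminus\bigcup_{l>j}B_l$ are
disjoint and have positive measure. By grouping them, and adding the rest
of $\ct$ to one group, we split $\ct$ into infinitely many Borel sets,
each of which meets every non-empty open set in positive measure. The
corresponding summands are faithful.
\end{proof}

\begin{rem}
An atomic measure has packing dimension $0$, which accounts for the
dimension of the first triple in \cite{CI}. By \eqref{lipcol} and a
partition of unity we have $\dimM({\rm C}(\ct),L_d)\le\dimM(\ct)$, and
the opposite inequality already holds for Kerr's dimension \cite{Ke}. So
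Definition \ref{dims} extends both of the classical dimensions.

Theorem \ref{least} has consequences which do not mention a metric. Let
$(\ca,H,D)$ be any finitely summable spectral triple, and take $L=L_D$.
Then every separable subrepresentation of a multiple of $H$ carries a
spectral triple $D'$ with $L_{D'}\le L_D$ and $\dim(D')\le\dim(D)$. Or
let $a_1,\dots,a_n$ be bounded operators on $H$, and on the unital
*-algebra which they generate let $L(a)$ be the supremum of
$\|\partial(a)\|$ over the derivations with
$\|\partial(a_i)\|,\|\partial(a_i^*)\|\le1$. Then $\dimP$ of the identity
representation is the least dimension of a self-adjoint operator which
has bounded commutators with all the $a_i$. This is the setting of
\cite{Co1, Vo2}.

Some questions remain. The theorems determine the exponent, but not the
behaviour of the eigenvalues at that exponent, and they do not prescribe
a K-homology class. Also, $\dimM(\ca,L)$ is at least Kerr's dimension,
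and we do not know whether the two always agree. The following example
shows how the columns are handled in practice.
\end{rem}

\begin{exmp}\label{tori}
Let $\alpha$ be an ergodic action of a compact group $G$ on $\ca$, let
$\ell$ be a continuous length function on $G$, and give $G$ the metric
$\ell(s^{-1}t)$. By \cite{Ri1},
\[
L(a):=\sup_{t\ne1}\|\alpha_t(a)-a\|/\ell(t)
\]
is a Lip-norm. We get:
\begin{itemize}
\item[(a)] $L$ is spatial and $\dimM(\ca,L)\le\dimM(G)$.
\item[(b)] If $\dimM(G)<\infty$, then $L=L_D$ for a spectral triple with
$\dim(D)\le\dimM(G)$.
\item[(c)] Let $\ca$ be a noncommutative $n$-torus with its canonical
trace $\tau$ and the dual action of $G=\br^n/\bz^n$. Let
$\ell(t):=\sum_j\dist(t_j,\bz)^{\beta_j}$, where $0<\beta_j\le1$. Then
there are spectral triples on $L^2(\ca,\tau)$ with $L_D=L$, and their
least dimension is
\[
p:=1/\beta_1+\dots+1/\beta_n .
\]
\end{itemize}
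In (c) the bound of Corollary \ref{mink} is attained.
\end{exmp}

\noindent
{\bf Details of the example.}
Take a faithful representation in which $\alpha$ is implemented by
unitaries $V_t$. Then $L=L_{D_0}$, where $D_0$ is the direct sum over
$t\ne1$ of the operators
$\ell(t)^{-1}\left(\begin{smallmatrix}0&V_t^*\\V_t&0\end{smallmatrix}\right)$.
By \eqref{colcomm} with $X=V_t$, every $x\in\cc$ satisfies
$\|\alpha_t(x)-x\|\le\ell(t)$.

Assume that $\dimM(G)<\infty$, let $0<r<1$ and put $N:=N_r(G)$. We use
the Haar measure of mass $1$. Let $\phi$ be the indicator function of
$\{t\mid\ell(t)\le r\}$, normalized to have integral $1$. Convolution by
$\phi$ is a self-adjoint operator on $L^2(G)$, and its Hilbert--Schmidt
norm is $\|\phi\|_2\le\sqrt N$. Its spectral projection for the
complement of $[-1/2,1/2]$ has rank at most $4N$, and it is convolution
by a trigonometric polynomial $e$. By \cite{HLS}, each irreducible
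representation of $G$ occurs in $\ca$ with multiplicity at most its
dimension, which is its multiplicity in $L^2(G)$. Writing
$\alpha(f):=\int f(t)\alpha_t\,dt$, we see that the space
$V:=\alpha(e)\ca$ has dimension at most $4N$. For the $k$-th convolution
power $\phi_k$ of $\phi$ and for $x\in\cc$ we have
\[
\|\alpha(\phi_k)x-x\|\le kr,\qquad
\|\phi_k-e*\phi_k\|_1\le\|\phi_k-e*\phi_k\|_2\le2^{1-k}\sqrt N .
\]
The last quantity is at most $r$ for some $k=O(\log(1/r))$, and then
$N_{(k+1)r}(\ca,L)\le4N_r(G)$. The logarithmic factor does not affect the
dimension, so (a) is proved. Item (b) follows from Corollary \ref{mink}.

\smallskip
\noindent
In the situation of (c), a covering by boxes with sides $r^{1/\beta_j}$
shows that $\dimM(G)\le p$. So the representation $\pi$ on
$L^2(\ca,\tau)$ has $\dimP(\pi)\le p$. Let $U^k$, $k\in\bz^n$, be the
monomials in the unitary generators $U_1,\dots,U_n$. They form an
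orthonormal basis, and $L(U^k)\le2\pi\max_j|k_j|^{\beta_j}$. For $R\ge1$
the set $I_R:=\{k\mid\max_j|k_j|^{\beta_j}\le R\}$ has at least $R^p$
elements. By \eqref{entries}, the column with the entries
$U^k/(2\pi R\,|I_R|^{1/2})$, $k\in I_R$, belongs to $\cc$.

Let $\xi$ be any unit vector, and choose $b\in\ca$ with $\|b\|_2=1$ and
$\|\xi-b\|_2\le1/4$. Right multiplication by $b$ has norm at most
$\|b\|$, so every projection $P$ satisfies
$\sum_k\|P(U^kb)\|_2^2\le\|b\|^2\rank P$. If
$\rank P\le R^p/(2\|b\|^2)$, it follows that
\[
\Big(\frac1{|I_R|}\sum_{k\in I_R}\|(I-P)U^k\xi\|_2^2\Big)^{1/2}
\ge\frac1{\sqrt2}-\frac14>\frac14 .
\]
Hence $N_r(\xi)>R^p/(2\|b\|^2)$ for $r=1/(8\pi R)$. So $\dimM(\xi)\ge p$
for every unit vector, and $\dimP(\pi)=\dimM(\ca,L)=p$.

It remains to see that $\pi$ is divisible. Split the circle into
infinitely many Borel sets $B_j$, each of which meets every arc in
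positive measure. Right multiplication by the projections
$P_j:=1_{B_j}(U_1)$ decomposes $\pi$. If $a\in\ca$ vanishes on the $j$-th
summand, then $\tau(a^*aP_j)=0$. The trace preserving conditional
expectation onto the C*-algebra generated by $U_1$ then sends $a^*a$ to a
non-negative continuous function which vanishes almost everywhere on
$B_j$. This function is $0$, and so $a=0$. Every summand is thus
faithful, and (c) follows from Theorem \ref{exact}.

\begin{thebibliography}{HLS}

\bibitem[BR]{BR} O. Bratteli, D. W. Robinson, {\em Operator algebras and
quantum statistical mechanics 1}, second edition, Springer, 1987.

\bibitem[Bu]{Bu} S. Buyalo, {\em Spectral geometries on a compact metric
space}, arXiv:1710.11333.

\bibitem[CI]{CI} E. Christensen, C. Ivan, {\em Sums of two-dimensional
spectral triples}, Math. Scand. 100 (2007), 35--60; arXiv:math/0601024.

\bibitem[CI2]{CI2} E. Christensen, C. Ivan, {\em Spectral triples for AF
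C*-algebras and metrics on the Cantor set}, J. Operator Theory 56 (2006),
17--46.

\bibitem[CIL]{CIL} E. Christensen, C. Ivan, M. L. Lapidus, {\em Dirac
operators and spectral triples for some fractal sets built on curves},
Adv. Math. 217 (2008), 42--78.

\bibitem[CS]{CS} F. Cipriani, J.-L. Sauvageot, {\em Derivations as square
roots of Dirichlet forms}, J. Funct. Anal. 201 (2003), 78--120.

\bibitem[Co1]{Co1} A. Connes, {\em Compact metric spaces, Fredholm
modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989),
207--220.

\bibitem[Co2]{Co2} A. Connes, {\em Noncommutative geometry}, Academic
Press, 1994.

\bibitem[DV]{DV} G. David, D. Voiculescu, {\em s-numbers of singular
integrals for the invariance of absolutely continuous spectra in
fractional dimensions}, J. Funct. Anal. 94 (1990), 14--26.

\bibitem[Fa]{Fa} K. Falconer, {\em Techniques in fractal geometry},
Wiley, 1997.

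\bibitem[GM]{GM} D. M. Gerontogiannis, B. Mesland, {\em The logarithmic
Dirichlet Laplacian on Ahlfors regular spaces}, arXiv:2309.16636.

\bibitem[GI]{GI} D. Guido, T. Isola, {\em Dimensions and singular traces
for spectral triples, with applications to fractals}, J. Funct. Anal. 203
(2003), 362--400.

\bibitem[HLS]{HLS} R. H{\o}egh-Krohn, M. B. Landstad, E. St{\o}rmer, {\em
Compact ergodic groups of automorphisms}, Ann. of Math. 114 (1981),
75--86.

\bibitem[Ke]{Ke} D. Kerr, {\em Dimension and dynamical entropy for
metrized C*-algebras}, Comm. Math. Phys. 232 (2003), 501--534.

\bibitem[LR]{LR} T. Leighton, S. Rao, {\em Multicommodity max-flow
min-cut theorems and their use in designing approximation algorithms},
J. ACM 46 (1999), 787--832.

\bibitem[Pa]{Pa} I. Palmer, {\em Riemannian geometry of compact metric
spaces}, Ph.D. thesis, Georgia Institute of Technology, 2010.

\bibitem[PB]{PB} J. Pearson, J. Bellissard, {\em Noncommutative
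Riemannian geometry and diffusion on ultrametric Cantor sets},
J. Noncommut. Geom. 3 (2009), 447--480.

\bibitem[Pi]{Pi} A. Pietsch, {\em Operator ideals}, North-Holland, 1980.

\bibitem[Po]{Po} K. P\"otzelberger, {\em The quantization dimension of
distributions}, Math. Proc. Cambridge Philos. Soc. 131 (2001), 507--519.

\bibitem[Ri1]{Ri1} M. A. Rieffel, {\em Metrics on states from actions of
compact groups}, Doc. Math. 3 (1998), 215--229.

\bibitem[Ri2]{Ri2} M. A. Rieffel, {\em Metrics on state spaces}, Doc.
Math. 4 (1999), 559--600.

\bibitem[Ri3]{Ri3} M. A. Rieffel, {\em Compact quantum metric spaces},
Contemp. Math. 365 (2004), 315--330; arXiv:math/0308207.

\bibitem[Si]{Si} B. Simon, {\em A canonical decomposition for quadratic
forms with applications to monotone convergence theorems}, J. Funct.
Anal. 28 (1978), 377--385.

\bibitem[Vo1]{Vo1} D. Voiculescu, {\em A non-commutative Weyl--von
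Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\bibitem[Vo2]{Vo2} D. Voiculescu, {\em On the existence of quasicentral
approximate units relative to normed ideals. Part I}, J. Funct. Anal. 91
(1990), 1--36.

\end{thebibliography}

\end{document}
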